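# The landscape of $\mathcal N=1$ supersymmetric Pati-Salam models with any number of extra $SU(2)_{L/R}$ gauge symmetries from intersecting D6-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the three-family supersymmetric Pati-Salam models on the $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold with visible gauge group $U(4)_C\times U(2)_L^p\times U(2)_R^q$, for all $p+q\ge3$ and any number of tilted tori. The derivation is analytic and assumes no bound on the wrapping numbers. Solutions exist only for one tilted torus and $p+q\le5$. There are exactly 21 brane configurations, which give 64 inequivalent models. For one extra stack there are 19 models on each side, seven of which are missing from the list of Huangfu, Li, Sun and Sun. The other 26 models have five or six stacks, and twelve of them extend $SU(2)_L$ and $SU(2)_R$ at once. The five- and six-stack models need no filler branes, and their chiral matter charged under $SU(4)_C$ is exactly three families. None of the 64 models has tree-level gauge coupling unification.

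## 1 Introduction

Intersecting D6-branes on $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ give explicit chiral supersymmetric string vacua [1, 2]. Pati-Salam models are attractive in this setting because brane splitting and the Higgs mechanism lead from them to the Standard Model [3]. The three-stack models were enumerated by a computer algorithm in [4], and further ones were found in [5] under a weaker generation condition. For general gauge groups, Douglas and Taylor proved that there are finitely many vacua [6], and Loges and Shiu counted them [7]. The main difficulty in such counts comes from branes that contribute negatively to a tadpole.

Additional unitary stacks were first used as hidden sectors of three-stack Pati-Salam models [8, 9]. In the rigid-brane models of [10] a fourth stack is visible, and $SU(2)_R$ is the diagonal subgroup of two $SU(2)$ factors. Huangfu, Li, Sun and Sun [11] carried this idea to non-rigid branes. With one extra stack and one tilted torus, their algorithm gave 14 classes extending $SU(2)_R$ and 14 extending $SU(2)_L$, presented as the complete landscape. Cosmological consequences were studied recently in [12].

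Here we allow any number of extra stacks on either side and solve the consistency conditions by hand. This determines how far the construction can be extended, and it corrects the four-stack list. The proof uses inequalities for pairs of tadpoles, an idea taken from [6, 7]. The new ingredient is that a $U(4)$ stack allows negative contributions to at most two tadpoles. The generation condition then leaves only a few cases.

Section 2 fixes the conventions, and Section 3 states the conditions on the models. Section 4 gives the classification, two representative models and the comparison with [11]. Section 5 treats the gauge couplings. Section 6 contains the proof, and Section 7 concludes. The full list is in Appendix A.

## 2 D6-branes on the $\mathbb T^6/(\mathbb Z_2\times\mathbb Z_2)$ orientifold

We follow the conventions of [2, 3, 11]. A stack $x$ of $N_x$ branes wraps the cycle $(n^1,l^1)\times(n^2,l^2)\times(n^3,l^3)$. On a rectangular torus $l^i=m^i$ and $\beta_i=0$. On a tilted torus $l^i=2m^i+n^i$ and $\beta_i=1$. The number of tilted tori is $k=\sum_i\beta_i$. The orientifold image $x'$ has $l^i\to-l^i$, and a stack that does not lie along an O6-plane carries $U(N_x/2)$.

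We take $\gcd(n^i,m^i)=1$. A multiply wrapped stack has the charges of several parallel stacks and is counted that way. Hence:

- on a rectangular torus, $n^i$ and $l^i$ are coprime;
- on a tilted torus, they are either odd and coprime, or twice a coprime pair of opposite parity.

In the last case we call the stack *even*. Up to signs, the pairs $(1,0)$, $(0,1)$, $(1,2)$ and $(2,1)$ require a rectangular torus, and $(2,2)$ never occurs.

The intersection numbers are
$$
I_{xy}=2^{-k}\prod_i(n_x^il_y^i-n_y^il_x^i),\qquad I_{xy'}=-2^{-k}\prod_i(n_x^il_y^i+n_y^il_x^i). \tag{2.1}
$$
They count chiral multiplets in $(\square_x,\overline\square_y)$ and $(\square_x,\square_y)$. Define vectors with components $I=0,1,2,3$:
$$
\begin{aligned}
X&=(n^1n^2n^3,\ -n^1l^2l^3,\ -l^1n^2l^3,\ -l^1l^2n^3),\\
Y&=(l^1l^2l^3,\ -l^1n^2n^3,\ -n^1l^2n^3,\ -n^1n^2l^3).
\end{aligned}\tag{2.2}
$$
These are minus the products of wrapping numbers used in [11]. Expanding (2.1) gives
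$$
I_{xy}+I_{xy'}=-2^{1-k}\,Y_x\cdot X_y. \tag{2.3}
$$
For $k=1$, the net numbers of symmetric and antisymmetric tensors are $n_{S,A}=\pm\sum_IY^I-2\prod_in^il^i$.

## 3 Three-family configurations with extra stacks

### 3.1 Consistency conditions

The visible sector consists of a stack $a$ with $N_a=8$ and $r=p+q\ge3$ stacks $s$ with $N_s=4$, none along an O6-plane. The $U(2)$ stacks are split into a set $L$ of $p$ stacks and a set $R$ of $q$ stacks. As in [11], the hidden sector consists of filler branes along the O6-planes, and the groups in $L$ and $R$ are to be broken to their diagonal subgroups.

**Three generations.** With $F(s)=I_{as}+I_{as'}$, we require
$$
\sum_{s\in L}F(s)=3,\qquad \sum_{s\in R}F(s)=-3. \tag{3.1}
$$
A single $F(s)$ may vanish or have either sign. The cases $(p,q)=(1,2)$ and $(2,1)$ are those of [11].

**RR tadpoles.** The number of filler branes cannot be negative, so
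$$
T^I\equiv\sum_sX_s^I\le4-2X_a^I\qquad(I=0,1,2,3). \tag{3.2}
$$
For $k=1$, a deficit $\delta$ in one of these inequalities is filled by a $USp(2\delta)$ stack. All unitary groups have even rank, so a $USp(2)$ probe sees an even number of doublets. The K-theory conditions obtained from such probes [13] therefore hold automatically.

**Supersymmetry.** There must be positive numbers $x_I$ such that every stack satisfies
$$
\sum_Ix_IY^I=0,\qquad V\equiv\sum_I\frac{X^I}{x_I}>0. \tag{3.3}
$$
The complex structure moduli $\chi_i$ are given by $x_1/x_0=2^{\beta_2+\beta_3}/(\chi_2\chi_3)$ and its cyclic permutations.

**Equivalences.** We identify solutions related by sign reversal on two tori of one stack, exchange of a stack with its image, permutation of the tori, or T-duality on two tori [3]. The last two operations generate all permutations of the index $I$. Torus $i$ corresponds to the splitting of the indices into $\{0,i\}$ and its complement, and its tilt is carried along.

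A *configuration* is a set of stacks obeying (3.2) and (3.3) that admits a splitting (3.1). A *model* is a configuration with a choice of $L$ and $R$. Exchanging $L\leftrightarrow R$ together with $a\leftrightarrow a'$ gives the *mirror* model, which we count separately, as does [11].

### 3.2 Gauge kinetic functions

At tree level $g_x^{-2}=\mathrm{Re}f_x$ is proportional to $V_x$. Diagonal breaking gives $f_L=\sum_Lf_s$ and $f_R=\sum_Rf_s$, and the hypercharge has $f_Y=\frac35(\frac23f_a+f_R)$ [10, 11]. Put
$$
v_s=V_s/V_a,\qquad \alpha_L=\sum_Lv_s,\qquad \alpha_R=\sum_Rv_s .
$$
Then
$$
g_a^2=\alpha_Lg_L^2=\alpha_Rg_R^2=\frac{2+3\alpha_R}{5}\left(\frac53g_Y^2\right). \tag{3.4}
$$

## 4 The extended Pati-Salam models

**Theorem.** *For $r\ge3$, conditions (3.1)–(3.3) have solutions only if $k=1$ and $r\le5$. Up to equivalence there are exactly 21 configurations, those of Table 4. Fifteen have $r=3$, five have $r=4$, and one has $r=5$. Each fixes all three $\chi_i$. They give 64 models, distributed as follows.*

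| $(p,q)$ | (1,2) | (2,1) | (1,3) | (2,2) | (3,1) | (1,4) | (2,3) | (3,2) | (4,1) |
|---|---|---|---|---|---|---|---|---|---|
| models | 19 | 19 | 6 | 10 | 6 | 1 | 1 | 1 | 1 |

### 4.1 A five-stack model with both $SU(2)$ groups extended

Table 1 shows configuration 16 with $L=\{b_1,b_2\}$ and $R=\{c_1,c_2\}$.

**Table 1.** Gauge group $U(4)\times U(2)_L^2\times U(2)_R^2$, with the first torus tilted and $\chi=(2\sqrt3,\sqrt3,1/\sqrt3)$. The last four columns give $(I_{xy},I_{xy'})$.

| $x$ | $N$ | cycle | $n_S,n_A$ | $b_1$ | $b_2$ | $c_1$ | $c_2$ |
|---|---|---|---|---|---|---|---|
| $a$ | 8 | (1,1)(1,−1)(1,0) | 0, 0 | (2,0) | (0,1) | (0,−3) | (0,0) |
| $b_1$ | 4 | (3,1)(1,1)(0,−1) | 2, −2 | | (−1,−2) | (−1,2) | (−2,0) |
| $b_2$ | 4 | (1,1)(0,−1)(1,1) | 0, 0 | | | (0,−2) | (0,1) |
| $c_1$ | 4 | (1,1)(1,0)(1,−3) | 2, −2 | | | | (0,−3) |
| $c_2$ | 4 | (1,1)(1,−1)(1,0) | 0, 0 | | | | |

Three chiral bifundamentals connect $b_1$ to $b_2$, and three connect $c_1$ to $c_2$. Thus the fields needed for both diagonal breakings are present. Eight chiral bidoublets connect $L$ to $R$. All five stacks have the same gauge coupling, so after the breaking $g_a^2=2g_L^2=2g_R^2=\frac85(\frac53g_Y^2)$.

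### 4.2 The six-stack configuration

Table 2 shows the only configuration with $r=5$.

**Table 2.** Gauge group $U(4)\times U(2)^5$, with the first torus tilted and $\chi=(2\sqrt3,\sqrt3,\sqrt3)$. The stacks $c_1,c_2,c_3$ are parallel.

| $x$ | $N$ | cycle | angles$/(\pi/6)$ | $n_S,n_A$ | $b$ | $c_i$ | $d$ |
|---|---|---|---|---|---|---|---|
| $a$ | 8 | (1,1)(1,−1)(1,0) | 2, −2, 0 | 0, 0 | (1,2) | (0,−1) | (0,0) |
| $b$ | 4 | (3,1)(0,−1)(1,1) | 1, −3, 2 | 2, −2 | | (−2,0) | (0,−4) |
| $c_i$ | 4 | (1,1)(1,0)(1,−1) | 2, 0, −2 | 0, 0 | | (0,0) | (0,0) |
| $d$ | 4 | (−1,−1)(1,1)(1,1) | −4, 2, 2 | 0, −4 | | | |

The angles of each stack add up to zero, and the tadpoles cancel without filler branes:
$$
2(1,0,0,1)+(0,3,0,1)+3(1,0,1,0)+(-1,1,1,1)=(4,4,4,4).
$$
Each right-handed family has its own $SU(2)$. The stack $d$ carries no family, but without it the first tadpole would be exceeded. The choices $L=\{b\}$ and $L=\{b,d\}$ give $(\alpha_L,\alpha_R)=(3,5)$ and $(5,3)$.

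All configurations with $r\ge4$ saturate (3.2) and have $n_S=n_A=0$ for $a$. By (2.1), their numbers $I_{as}$ and $I_{as'}$ are non-negative for $s\in L$ and non-positive for $s\in R$. Their chiral $SU(4)_C$ matter is therefore exactly three families.

### 4.3 Comparison with earlier lists

The 14 right-handed classes in Appendix A of [11] are identified in Table 4. Classes 1–12 are twelve of our 19 models with $(p,q)=(1,2)$. Classes 13 and 14 contain the doubly wrapped cycle $(-2,-2)$ on the tilted torus and correspond to the five-stack configuration 20.

Seven models are missing from that list. Two of them, configurations 6 and 1, appear in the main text of [11] as Models 1 and 5. The other five come from configurations 2–5 and have
$$
(\alpha_L,\alpha_R)=(5,6),\quad(1,\tfrac{14}5),\quad(\tfrac95,2),\quad(1,\tfrac43),\quad(\tfrac{13}5,4).
$$
Except for $(1,\frac43)$, these ratios occur in none of the 14 classes. The mirror statements hold for the left-handed list.

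Some configurations become three-stack models when their stacks with $F=0$ are regarded as hidden. They are hidden-sector variations in the sense of [8, 9], and we do not claim their wrapping numbers as new. In particular, configurations 1, 10 and 18 occur in [8]. Configurations 16, 17 and 21 are not of this kind, and we know of no earlier appearance of them.

## 5 String-scale gauge coupling relations

The ratios in (3.4) are listed for all models in Table 4.

**Corollary.** *No model with $r\ge3$ satisfies $g_a^2=g_L^2=\frac53g_Y^2$ at tree level.*

Indeed, unification requires $\alpha_L=\alpha_R=1$, and hence $\sum_sv_s=2$. In Table 4 this sum exceeds 2 except in configuration 15, where $\{\alpha_L,\alpha_R\}=\{\frac23,\frac43\}$. So the exact unification found in the three-stack landscape [4] cannot be recovered with any number of extra visible stacks.

## 6 Derivation of the landscape

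### 6.1 Constraints on a single stack

In this section $n_i,l_i$ denote absolute values, and we often name a stack by its vector $X$. Then
$$
|X|=(n_1n_2n_3,\ n_1l_2l_3,\ l_1n_2l_3,\ l_1l_2n_3), \tag{6.1}
$$
and $|Y|$ follows by $n\leftrightarrow l$. A supersymmetric stack that is not along an O6-plane is of one of two kinds [2].

An **NZ stack** has no vanishing wrapping number. One component $X^I$ is negative and the other three are positive. We say it has *type* $I$. The product $X^JY^J$ is independent of $J$, so (3.3) becomes
$$
\frac{x_I}{|X^I|}=\sum_{J\ne I}\frac{x_J}{X^J}. \tag{6.2}
$$

A **Z stack** has one vanishing wrapping number, on its *zero torus*. Two components $X^I,X^J$ are positive and the other two vanish. We call $IJ$ its *support*. The supports $01,23$ have zero torus 1, the supports $02,13$ have zero torus 2, and $03,12$ have zero torus 3. Equation (3.3) fixes the ratio $\rho$ of the two remaining moduli:

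| support | 01 | 02 | 03 | 23 | 13 | 12 |
|---|---|---|---|---|---|---|
| $\rho$ | $\frac{x_3}{x_2}=\frac{l_2n_3}{n_2l_3}$ | $\frac{x_3}{x_1}=\frac{l_1n_3}{n_1l_3}$ | $\frac{x_2}{x_1}=\frac{l_1n_2}{n_1l_2}$ | $\frac{x_0}{x_1}=\frac{n_2n_3}{l_2l_3}$ | $\frac{x_0}{x_2}=\frac{n_1n_3}{l_1l_3}$ | $\frac{x_0}{x_3}=\frac{n_1n_2}{l_1l_2}$ |

Put $u_I=1/x_I$ and $w^I=u_IX^I$. For distinct $I,J,K$, equation (6.2) and the inequality of harmonic and arithmetic means give
$$
\begin{aligned}
&w^I+w^J\ge0,\ \text{with equality only if }X^I=X^J=0,\\
&w^J+w^K>4|w^I|\ \text{for a stack of type }I.
\end{aligned}\tag{6.3}
$$

Let $\varphi(s)=-Y_a\cdot X_s=2^{k-1}F(s)$. For $k=0$ every $F$ is even, so $k\ge1$. We will use four elementary facts.

**(F1)** An even stack has even $X$, and hence even $\varphi$. A Z stack with tilted zero torus is even. If $k=1$, each of $L$ and $R$ contains a stack with odd $\varphi$.

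**(F2)** For a Z stack, $\rho^{\pm1}\le X^IX^J$, and $\rho X^IX^J$ is a rational square. This holds because $\rho$ is the ratio, and $X^IX^J$ the product, of the two nonzero components of $|Y|$. Consequently, for two stacks with the same support, the product of their four entries is a square.

**(F3)** A Z stack with entries $2,2$ has a tilted zero torus and $\rho=1$. Otherwise its other two tori would carry $(1,2)$ or $(2,1)$, and $k$ would be zero.

**(F4)** A Z stack with entries $1,2$ has a rectangular zero torus and a second rectangular torus. So $k=1$ and $\rho=2^{\pm1}$.

We say that a bound in (3.2) is *exhausted* when no further stack can contribute positively to it.

### 6.2 Negative tadpoles

**Lemma.** *At most two types of NZ stack occur.*

*Proof.* Let $\sum'$ run over all visible stacks, with $a$ counted twice. Then $\sum'w^I\le4u_I$. Let $\mu_I$ be the sum $\sum'|X^I|$ over the stacks of type $I$. If $\{I,J,K,M\}=\{0,1,2,3\}$ and $\mu_K+\mu_M>0$, then (6.3) gives
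$$
\mu_Ku_K+\mu_Mu_M<u_I+u_J. \tag{6.4}
$$
Four types would give both $u_2+u_3<u_0+u_1$ and the reverse inequality. This part is also contained in [7].

Suppose that exactly the types $0,1,2$ occur, with $u_2\ge u_0,u_1$. By (6.4), $\mu_2=1$ and $u_2<u_0+u_1$. All stacks have $X^3\ge0$, and NZ stacks have $X^3\ge1$. The quantity $\sigma=w^0+w^1+w^2$ is non-negative for Z stacks and exceeds $3|w^I|$ for type $I$. It obeys
$$
{\textstyle\sum'}\sigma\le4(u_0+u_1+u_2). \tag{6.5}
$$

Let $a$ be a Z stack. Then $X_a^3=0$, since otherwise $\sum'X^3\ge5$. Thus $2\sigma(a)\ge2(u_0+u_1)>u_0+u_1+u_2$. The NZ stacks add more than $3(u_0+u_1+u_2)$, which violates (6.5).

Let $a$ be an NZ stack. Since $\mu_2=1$, we may take it to be of type 0. The bound on $X^3$ leaves exactly two other NZ stacks, $t_1$ and $t_2$, of types 1 and 2. All three have $X^3=1$, and so have the form
$$
|X|=(n_1n_2,\ n_1l_3,\ n_2l_3,\ 1). \tag{6.6}
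$$
Hence $t_2=(h,h,-1,1)$. By (6.2), $hx_2>x_0+x_1\ge2x_2$. The bound on $\sum'(w^0+w^1)$ gives $h<4$, so $h=3$. Now (6.5) yields
$$
(3\mu_0-1)u_0+(3\mu_1-1)u_1<5u_2 .
$$
Multiplying by $x_0+x_1<3x_2$ and using the Cauchy–Schwarz inequality, we get
$$
\left(\sqrt{3\mu_0-1}+\sqrt{3\mu_1-1}\right)^2<15 .
$$
Since $\mu_0$ is even, $(\mu_0,\mu_1)=(2,1)$. Therefore $a=(-1,h',h',1)$ and $t_1=(h'',-1,h'',1)$. The bounds on $X^1$ and $X^0$ give $h'=1$ and $h''\le3$. Equation (6.2) then implies
$$
x_0>x_1+x_2,\qquad 3x_1>x_0+x_2,\qquad 3x_2>x_0+x_1 .
$$
The sum of the last two inequalities contradicts the first. ∎

### 6.3 The $U(4)$ stack is an NZ stack

Take $a$ of type 0. Here and in Section 6.4 we fix the overall sign of $\varphi$ freely, since reversing it only exchanges $L$ and $R$. Note that $\sum_s\varphi(s)=0$.

We first show that, after permuting the tori,
$$
a=(-n,n,1,1),\qquad x_0=x_1+n(x_2+x_3),\qquad \varphi=X^0-X^1-n(X^2+X^3). \tag{6.7}
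$$
If a second type occurs, call it 1. By the Lemma, $X^2,X^3\ge0$ for all stacks. The type-1 stack contributes to both, so $X_a^2=X_a^3=1$.

If no second type occurs, then $X_a^J\in\{1,2\}$ for $J=1,2,3$, and each $U(2)$ stack contributes positively to one of $T^1,T^2,T^3$. Two entries $X_a^J=2$ would give $r\le2$, so two entries equal 1. In both cases (6.1) gives (6.7).

#### (a) A stack $t$ of type 1 is present

We have $T^2,T^3\le2$. Since $x_0>x_1$, (6.3) gives $n_2n_3>l_2l_3$ for $t$. Also $X_t^2X_t^3=l_1^2\,n_2n_3\,l_2l_3\le4$. So all $l_i=1$, and we may take $n_2=2$:
$$
t=(2n_3m,\,-m,\,2,\,n_3),\qquad n_3\in\{1,2\}.
$$
Torus 2 is rectangular and $T^2$ is exhausted. All other stacks are Z stacks with $X^2=0$.

If $n_3=2$, only torus 1 is tilted. The other stacks have support $01$ and are even. At most one stack has odd $\varphi$, contrary to (F1).

So $t=(2m,-m,2,1)$ and $\varphi(t)=3(m-n)$. Solving (6.2) for $a$ and $t$ gives
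$$
x_0=2n(x_2+x_3)+m(x_2+2x_3).
$$
At most one further stack has $X^3\ne0$, and both possibilities fail:

- A stack $(0,c,0,1)$ needs $c\ge x_0/x_2>2n+m$ by (F2). The bound on $T^1$ gives $c\le4-2n+m\le 2n+m$.
- A stack $(c,0,0,1)$ makes torus 3 rectangular. Then only torus 1 is tilted, $n$ and $m$ are odd, and this stack is the only one that can have odd $\varphi$.

Thus the other $r-1\ge2$ stacks have support $01$. Their total charges $z_0,z_1\ge2$ satisfy
$$
z_1-z_0=3(m-n),\qquad z_1\le4-2n+m.
$$
From $z_1\ge2$ we get $m\ge2n-2$, and from $z_0\ge2$ we get $2m\le n+2$. Hence $m=n\in\{1,2\}$, so $\varphi(t)=0$ and $z_0=z_1\le3$. Every partial sum of $\varphi$ then has modulus at most 2, and (3.1) fails.

#### (b) Only type 0 occurs, and $n=2$

Torus 1 is rectangular, and we may take torus 3 tilted. Here $T^0\le8$, $T^1=0$ and $T^2,T^3\le2$. The $U(2)$ stacks have support $02$, $03$ or $23$. One with support $03$ is even and exhausts $T^3$.

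If torus 2 is also tilted, a stack with support $02$ exhausts $T^2$. Support $23$ is impossible by (F2)–(F4), because $x_0>x_1$. So $r\le2$.

If $k=1$, odd $\varphi$ occurs only for support $02$. We need two stacks $(c,0,1,0)$ and $(c',0,1,0)$, with $c,c'$ odd and $c+c'\le8$. By (F2), $c=c'\in\{1,3\}$, so both have $\varphi=1$ or both have $\varphi=-1$. Only one more stack fits, and it must have $\varphi=\mp2$. Again (3.1) fails.

#### (c) Only type 0 occurs, and $n=1$

Now $T^1,T^2,T^3\le2$ and $x_0=x_1+x_2+x_3$. An NZ stack with two of $X^1,X^2,X^3$ equal to 2 leaves $r\le2$. The stack $(-2,2,1,1)$ and its permutations violate (6.2). So any further NZ stack is a copy of $a$, with $\varphi=-4$.

Suppose that some Z stack has $X^0=0$. It has $\rho>1$, so by (F2)–(F4) its entries are $1,2$ and $k=1$. Label the tilted torus 1 and the zero torus 3. The stack is then $(0,1,2,0)$, with $\varphi=-3$.

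The remaining stacks have $X^2=0$ and total $X^1\le1$. Support $01$ is excluded by (F1). A stack with support $13$ would again have entries $1,2$ and leave $r=2$. Hence there are exactly two more stacks, $(c,0,0,1)$ and $(c',0,0,1)$, with $c+c'=5$. By (F2), $\{c,c'\}=\{1,4\}$. Since $n_1$ is odd, they require $x_2/x_1=1$ and $x_2/x_1=4$, a contradiction.

Every Z stack therefore has support $0J$, and $\varphi=X^0-X^J\ge-1$. Equality exhausts $T^J$ and requires torus $J$ to be rectangular, so it holds for at most two stacks. Since $\sum_R\varphi\le-3$, a copy of $a$ must be present. Two copies would give $r=2$, so there is exactly one.

The other stacks have $X^J=1$, with distinct rectangular tori $J$. So $k=1$ and there are two of them, say $(c,0,1,0)$ and $(c',0,0,1)$. Their values $\varphi=c-1$ and $c'-1$ are odd and add up to 4. Thus $\{c,c'\}=\{4,2\}$, which is **configuration 15**.

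### 6.4 The $U(4)$ stack is a Z stack

Take $a=(P,0,0,Q)$ with $P\ge Q$. Suppose $Q\ge2$. Then (6.3) and the bound on $\sum'(w^0+w^3)$ give $P=Q=2$, and all other stacks have support $12$. By (F3) and (F1) they are even, so $r\le2$.

Hence $Q=1$. Up to signs $a$ wraps $(n,1)(n',1)(1,0)$, torus 3 is rectangular, and $k\in\{1,2\}$. We have
$$
\begin{gathered}
P=nn',\qquad x_1=n,\quad x_2=n',\qquad \varphi=n'X^1-nX^2,\\
T^0\le4-2P,\qquad T^1,T^2\le4,\qquad T^3\le2,\qquad n'T^1=nT^2.
\end{gathered}\tag{6.8}
$$

#### (a) One NZ type lies in $\{0,3\}$ and the other in $\{1,2\}$

If type 3 occurs, then $T^0>0$, so $P=1$, and we may exchange the indices 0 and 3. We may also exchange 1 and 2. So let the types be 0 and 1.

Since $T^3\le2$, there are exactly two NZ stacks. By (6.6) they are
$$
(-ef,\ eh,\ fh,\ 1),\qquad (e'f',\ -e'h',\ f'h',\ 1).
$$
Equation (6.2) gives $hx_0>fx_1+ex_2$ and $f'x_1>h'x_0+e'x_2$. Eliminating $x_0$,
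$$
n(hf'-fh')>n'(eh'+he'). \tag{6.9}
$$
The bound $fh+f'h'\le4$ implies $(hf')(fh')\le4$. As $hf'>fh'$, we get $f=h'=1$ and $h+f'\in\{3,4\}$.

If $h+f'=3$, use the bound $e\ge2P-4+e'f'$ from $T^0$. Then (6.9) gives $n>e+he'\ge2n-1$, which is impossible.

If $h+f'=4$, then $T^2=4$, so $n\le n'$ by (6.8). Now (6.9) gives $hf'-1>1+h$, which fails for $h=1,2,3$.

#### (b) An NZ stack $t$ of type 1 or 2 is present

By (a), all stacks have $X^0,X^3\ge0$. Thus $P=1$, $x_1=x_2=1$ and $T^0,T^3\le2$. Take $t$ of type 1.

By (6.3), $l_1n_2>n_1l_2$. Also $X_t^0X_t^3=n_3^2(n_1l_2)(l_1n_2)\le4$. Hence $n_1=l_2=n_3=1$ and $l_1,n_2\le2$. One of the tori 1, 2 is tilted, so exactly one of $l_1,n_2$ equals 2. Exchanging the indices 0 and 3 if necessary, only torus 1 is tilted and
$$
t=(2,-m,2m,1),\qquad x_0+2x_3=1/m .
$$
This exhausts $T^0$. The other stacks have support $12$, apart from at most one stack $(0,j,0,1)$. So $r\ge3$ requires $m=1$. The other stacks then have totals $X^1\le5$, $X^2\le2$ and $\varphi=3$.

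Without a stack $(0,j,0,1)$, there are two stacks $(0,c,1,0)$ and $(0,c',1,0)$ with $c+c'=5$. By (F2), $\{c,c'\}=\{1,4\}$. They require $x_0/x_3=1$ and $x_0/x_3=\frac14$, a contradiction.

With such a stack, $x_0=n_1/l_3<1$, where $n_1l_3=j\le5$ and $n_1$ is odd. So $x_0=1/j$ and $x_0/x_3=2/(j-1)$. The stacks with support $12$ have total charges $z_1,z_2\ge1$ with
$$
z_1\le5-j,\qquad z_2\le2,\qquad z_1-z_2=3-j .
$$
This leaves three values of $j$.

- For $j=2$, (F2) allows only $(0,2,1,0)$ and $(0,1,2,0)$. The first has $\rho=\frac12$ rather than 2. The second gives $z_1-z_2=-1$ rather than 1.
- For $j=4$, the only candidate is $(0,1,2,0)$. It has $\rho=2$ rather than $\frac23$.
- For $j=3$, (F2) and (F3) allow one or two copies of $(0,1,1,0)$. These are **configurations 14 and 20**.

#### (c) All stacks have $X^1,X^2\ge0$

Take torus 1 tilted, so that $n$ is odd. Write $\mathbf L$ and $\mathbf R$ for the sums of $(X^1,X^2)$ over $L$ and $R$. Both are nonzero, so every stack has $X^1X^2\le12$.

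Let $\kappa$ be the largest value of
$$
\frac{|X^0|}{X^3}=\frac{X^1X^2}{(l_1l_2l_3)^2}
$$
among the stacks of type 0, with $\kappa=0$ if there are none. By (6.3), $\kappa<x_0/x_3$, and a stack of type 3 has $X^0/|X^3|>x_0/x_3$. So $X^0+\kappa X^3\ge0$ for every stack. Summing over the stacks gives
$$
P\le2+\kappa\le14. \tag{6.10}
$$
The number $g=\gcd(n,n')$ is odd and divides $\sum_L\varphi=3k$. So $g=1$ or $g=3$.

**The case $g=3$.** Here $n=n'=3$ and $\kappa\ge7$. The stack attaining $\kappa$ has all $l_i=1$ and $n_1$ odd. It is therefore $t=(-3n_2n_3,3,n_2,n_3)$ with $n_2\in\{3,4\}$. Also
$$
\mathbf L=(k+c,\,c),\qquad \mathbf R=(d,\,k+d),\qquad c+d\le4-k .
$$
For $t$ to fit we need $k=1$ and $\{c,d\}=\{3,0\}$. Then $t$ is the only NZ stack, and another stack has $(X^1,X^2)=(1,0)$. By (F1) its support is $13$, so $n_3=1$. Hence $T^0\ge-12$, whereas (6.8) requires $T^0\le-14$.

**The case $g=1$.** Here $(T^1,T^2)$ is a multiple of $(n,n')$, so $n,n'\le4$. For $k=2$ both are odd, and $\sum_L\varphi\le n'T^1\le4<6$. Thus $k=1$. Apart from $(n,n')=(1,1)$, the solutions of (3.1) are:

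| $(n,n')$ | (1,2) | (1,3) | (1,4) | (3,1) | (3,2) | (3,4) |
|---|---|---|---|---|---|---|
| $\mathbf L$ | (2,1) | (1,0) | (1,1) | (3,0) | (3,1) | (3,3) |
| $\mathbf R$ | (0,3) | (0,3) | (0,3) | (0,1) | (0,1) | (0,1) |
| $\kappa\le$ | 2 | 0 | 1 | 0 | 3 | 9 |

All but the first column violate (6.10).

For $(n,n')=(1,2)$, the set $R$ contains a stack with odd $X^2$, whose support must be $02$. Since $T^0\le0$, there is a stack $t$ of type 0. It lies in $L$, is the only NZ stack, and has $X^2=1$. As $n_1$ is odd, $t=(-n_3,l_2,1,l_2n_3)$.

- If $l_2=1$, then $L$ also contains $(0,1,0,1)$, which fixes $x_0=x_2$. But (6.2) for $t$ gives $x_0>x_2$.
- If $l_2=2$, then $t=(-1,2,1,2)$. The other stacks have support $02$ and total $X^0\le1$, so $r=2$.

We are left with $n=n'=1$. Then $x_1=x_2=1$, $T^0,T^3\le2$, and
$$
\mathbf L=(3+c,\,c),\qquad \mathbf R=(d,\,3+d),\qquad c+d\le1. \tag{6.11}
$$
At most one stack has $X^1X^2>0$. The permutation $(03)(12)$ preserves $a$ and the tilt, and it exchanges $L$ and $R$.

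The possible stacks with support $13$, $X^1\le4$ and $X^3\le2$ follow from (6.1):

| name | $B_1$ | $B_2$ | $B_3$ | $B_4$ | $\hat B_1$ | $\hat B_3$ | $\hat B_4$ |
|---|---|---|---|---|---|---|---|
| $(X^1,X^3)$ | (1,1) | (2,1) | (3,1) | (4,1) | (1,2) | (3,2) | (4,2) |
| $x_0$ | 1 | 1/2 | 1/3 or 3 | 1/4 | 2 | 2/3 or 6 | 2 |

The same table describes the stacks $C_j,\hat C_j$ with support $02$, in terms of $(X^2,X^0)$ and $x_3$. Its first four columns also give $x_0/x_3$ for $H_j=(0,j,1,0)$. A stack with support $03$ and entries at most 2 is a copy $A$ of $a$, by (F3) and (F4).

#### (d) The case (6.11) with an NZ stack $t$

By the symmetry, take $t$ of type 0. One of $X_t^1,X_t^2$ equals 1, so $l_3=1$. Also $l_1=1$: this is immediate if $X_t^2=1$, and if $X_t^1=1$ then $l_1$ is odd and at most 2. Thus $n_1$ is odd, and
$$
t=(-n_1n_2n_3,\ n_1l_2,\ n_2,\ l_2n_3),\qquad x_0=\frac{n_2n_3}{l_2}+n_1n_3+\frac{n_1n_2}{l_2}\,x_3 .
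$$
The other stacks have $X^1X^2=0$. They supply the totals $X^1=4-n_1l_2$ and $X^2=4-n_2$.

If $l_2=2$, then $t=(-1,2,1,2)$ exhausts $T^3$. The other stacks have supports $01$ and $02$, with total $X^0\le3$. They must be $(2,2,0,0)$ and $C_3$. The first requires $x_3=1$ and the second $x_3=3^{\pm1}$, a contradiction.

If $l_2=1$, the remaining total of $X^1$ is odd. So $B_1$ or $B_3$ is present, and $n_3=1$. Since $x_0>2$, it is $B_3$ with $x_0=3$. This forces $n_1=n_2=x_3=1$.

The rest have support $02$ and $\rho=1$, with totals $X^2=3$ and $X^0\le3$. By (F2), each has equal entries. Entries $2,2$ are excluded by (F3), and entries $3,3$ have $\rho=9^{\pm1}$. So they are three copies of $C_1$. This is **configuration 21**.

#### (e) The case (6.11) without NZ stacks

All charges are now non-negative. Two stacks with support $13$ must both have $X^3=1$ and the same $x_0$, so they are equal by the table. The same holds for support $02$.

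*Suppose no stack has support $12$.* A stack with support $01$ would exhaust $T^0$. Then $T^2$ would have to come from a stack with support $23$, which exhausts $T^3$ and leaves $r=2$. Support $23$ is excluded in the same way.

If $T^1=T^2=4$, all $\varphi$ are even. So $T^1=T^2=3$, supplied by one of $B_3,\hat B_3$ and one of $C_3,\hat C_3$. The third stack must be $A$, which fits only with $B_3$ and $C_3$. Up to the symmetry, these are **configurations 1–3**.

*Suppose one stack has support $12$.* By the symmetry it lies in $L$ and equals some $H_j$. Then $\mathbf L=(4,1)$ and $\mathbf R=(0,3)$. Since $R$ has odd total $X^2$, there is exactly one stack with support $02$, and it has odd $X^2$. The bound on $T^0$ then excludes support $01$.

If this stack is $C_1$ or $\hat C_1$, then $R$ also contains $(0,0,2,2)$. That fixes $x_0=1$ and exhausts $T^3$, so $j=4$ and $x_3=4$. This contradicts $x_3\in\{1,2\}$.

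Hence the stack is $C_3$ or $\hat C_3$, and $x_3\in\{\frac13,3,\frac23,6\}$. Stacks with support $13$ supply the remaining $X^1=4-j$. One copy of $A$ may be added exactly when no hatted stack is present. There are four cases.

- For $j=4$, we have $x_0=x_3/4$, and $r\ge3$ requires $A$. These are **configurations 4 and 5**.
- For $j=3$, the condition $x_0/x_3=3^{\pm1}$ pairs $B_1$ with $C_3$ and $\hat B_1$ with $\hat C_3$. These are **configurations 6–9**, and with $A$ added, **16 and 17**.
- For $j=2$, we need $x_0=x_3/2\in\{\frac16,\frac32,\frac13,3\}$. Neither $B_2$ nor two copies of $B_1$ allows this.
- For $j=1$, the condition $x_0=x_3$ pairs $B_3$ with $C_3$ and $\hat B_3$ with $\hat C_3$. These are **configurations 10–13**, and with $A$ added, **18 and 19**.

### 6.5 Existence and counting

Conversely, Table 3 gives wrapping numbers for every stack found above. Adding the vectors $X$ verifies (3.2) for each row of Table 4. The conditions in Table 3 fix the listed $x_I$ up to scale. The multiset of pairs $(|F(s)|,v_s)$ is invariant under equivalence and differs between any two rows. So the 21 configurations are distinct.

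It remains to count the unordered splittings into two parts with total $F=\pm3$.

- Configurations 6–9 and 15 have one each.
- Configurations 1, 2 and 10–13 have two each, which are identified by $(03)(12)$.
- Configurations 3–5 and 14 have two inequivalent ones each.
- Configurations 16–19 have one of shape $1+3$ and one of shape $2+2$ each. For 18 and 19 we again use $(03)(12)$.
- Configuration 20 has two of shape $1+3$ and one of shape $2+2$.
- Configuration 21 has one of shape $1+4$ and one of shape $2+3$.

This gives $19+11+2=32$ splittings. The pairs $(|F|,v)$ on the two sides distinguish them from each other, and they distinguish each model from its mirror. There are therefore 64 models, and the Theorem follows. ∎

## 7 Conclusions and outlook

We have determined all three-family supersymmetric models with visible group $U(4)_C\times U(2)_L^p\times U(2)_R^q$, $p+q\ge3$, built from factorizable branes with a hidden sector of filler branes. At most three stacks can be added to the standard construction, and exactly one torus must be tilted. The four-stack landscape has 38 models, and five and six stacks add 26 more. None unifies the gauge couplings at tree level.

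The classification concerns the conditions (3.1)–(3.3). Like [11], we have assumed the diagonal breaking. We have not analyzed its F- and D-flatness or the masses of the exotic fields. The model of Table 1 is a natural place to study these questions, since both sets of bifundamentals are chiral and there is no hidden sector. It would also be interesting to extend the proof to $SU(2)$ factors that come from $USp(2)$ stacks.

## A Complete list of configurations and models

**Table 3.** The cycles that occur, with the first torus tilted.

| name | wrapping numbers | $X$ | supersymmetry condition |
|---|---|---|---|
| $A$ | (1,1)(1,−1)(1,0) | (1,0,0,1) | $x_2=x_1$ |
| $B_1$ | (1,1)(0,−1)(1,1) | (0,1,0,1) | $x_0=x_2$ |
| $\hat B_1$ | (1,1)(0,−1)(2,1) | (0,1,0,2) | $x_0=2x_2$ |
| $B_3^-$ | (1,1)(0,−1)(1,3) | (0,3,0,1) | $x_0=x_2/3$ |
| $B_3^+$ | (3,1)(0,−1)(1,1) | (0,3,0,1) | $x_0=3x_2$ |
| $\hat B_3^-$ | (1,1)(0,−1)(2,3) | (0,3,0,2) | $x_0=2x_2/3$ |
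| $\hat B_3^+$ | (3,1)(0,−1)(2,1) | (0,3,0,2) | $x_0=6x_2$ |
| $C_1$ | (1,1)(1,0)(1,−1) | (1,0,1,0) | $x_3=x_1$ |
| $C_3^-$ | (1,1)(1,0)(1,−3) | (1,0,3,0) | $x_3=x_1/3$ |
| $C_3^+$ | (1,3)(1,0)(1,−1) | (1,0,3,0) | $x_3=3x_1$ |
| $\hat C_3^-$ | (1,1)(1,0)(2,−3) | (2,0,3,0) | $x_3=2x_1/3$ |
| $\hat C_3^+$ | (1,3)(1,0)(2,−1) | (2,0,3,0) | $x_3=6x_1$ |
| $H_1$ | (1,1)(1,1)(0,−1) | (0,1,1,0) | $x_0=x_3$ |
| $H_3^-$ | (1,1)(1,3)(0,−1) | (0,3,1,0) | $x_0=x_3/3$ |
| $H_3^+$ | (3,1)(1,1)(0,−1) | (0,3,1,0) | $x_0=3x_3$ |
| $H_4$ | (1,1)(1,4)(0,−1) | (0,4,1,0) | $x_0=x_3/4$ |
| $D_2$ | (1,1)(2,−1)(1,0) | (2,0,0,1) | $x_2=2x_1$ |
| $D_4$ | (1,1)(1,0)(4,−1) | (4,0,1,0) | $x_3=4x_1$ |
| $E$ | (−1,−1)(1,1)(1,1) | (−1,1,1,1) | $x_0=x_1+x_2+x_3$ |
| $G$ | (1,−1)(2,1)(1,1) | (2,−1,2,1) | $2x_1=x_0+x_2+2x_3$ |

**Table 4.** The 21 configurations. The $U(4)$ stack is $A$, with $x_1=x_2=1$, except in configuration 15, where it is $E$ and $(x_1,x_2)=(1,2)$. The column $h$ gives the hidden group $USp(2)^h$. We list one model from each mirror pair, with $p=1$ unless marked by $^*$, which means $p=2$. The last column refers to the right-handed classes and main-text models of [11].

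| No. | $U(2)$ stacks | $x_0,x_3$ | $F$ | $v$ | $h$ | $(\alpha_L,\alpha_R)$ | in [11] |
|---|---|---|---|---|---|---|---|
| 1 | $B_3^-,C_3^-,A$ | 1/3, 1/3 | 3, −3, 0 | 1, 1, 1 | 2 | (1, 2) | Model 5 only |
| 2 | $B_3^+,C_3^+,A$ | 3, 3 | 3, −3, 0 | 5, 5, 1 | 2 | (5, 6) | – |
| 3 | $B_3^-,C_3^+,A$ | 1/3, 3 | 3, −3, 0 | 1, 9/5, 1 | 2 | (1, 14/5); (9/5, 2) | –; – |
| 4 | $H_4,C_3^-,A$ | 1/12, 1/3 | 3, −3, 0 | 1/3, 1, 1 | 1 | (1/3, 2); (1, 4/3) | 10; – |
| 5 | $H_4,C_3^+,A$ | 3/4, 3 | 3, −3, 0 | 3, 13/5, 1 | 1 | (3, 18/5); (13/5, 4) | 11; – |
| 6 | $H_3^+,B_1,C_3^-$ | 1, 1/3 | 2, 1, −3 | 1, 1, 1 | 2 | (1, 2) | Model 1 only |
| 7 | $H_3^-,B_1,C_3^+$ | 1, 3 | 2, 1, −3 | 3, 1, 3 | 2 | (3, 4) | 6 |
| 8 | $H_3^+,\hat B_1,\hat C_3^-$ | 2, 2/3 | 2, 1, −3 | 2, 2, 2 | 0 | (2, 4) | 4 |
| 9 | $H_3^-,\hat B_1,\hat C_3^+$ | 2, 6 | 2, 1, −3 | 6, 2, 6 | 0 | (6, 8) | 8 |
| 10 | $B_3^-,C_3^-,H_1$ | 1/3, 1/3 | 3, −3, 0 | 1, 1, 1/3 | 2 | (1, 4/3) | 2 |
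| 11 | $B_3^+,C_3^+,H_1$ | 3, 3 | 3, −3, 0 | 5, 5, 3 | 2 | (5, 8) | 7 |
| 12 | $\hat B_3^-,\hat C_3^-,H_1$ | 2/3, 2/3 | 3, −3, 0 | 2, 2, 2/3 | 0 | (2, 8/3) | 5 |
| 13 | $\hat B_3^+,\hat C_3^+,H_1$ | 6, 6 | 3, −3, 0 | 10, 10, 6 | 0 | (10, 16) | 3 |
| 14 | $B_3^-,G,H_1$ | 1/3, 1/3 | 3, −3, 0 | 1, 5/3, 1/3 | 2 | (1, 2); (5/3, 4/3) | 12; 9 |
| 15 | $D_4,D_2,E$ | 7, 4 | 3, 1, −4 | 2/3, 1/3, 1 | 2 | (2/3, 4/3) | 1 |
| 16 | $H_3^+,B_1,C_3^-,A$ | 1, 1/3 | 2, 1, −3, 0 | 1, 1, 1, 1 | 0 | (1, 3); (2, 2)$^*$ | –; – |
| 17 | $H_3^-,B_1,C_3^+,A$ | 1, 3 | 2, 1, −3, 0 | 3, 1, 3, 1 | 0 | (3, 5); (4, 4)$^*$ | –; – |
| 18 | $B_3^-,C_3^-,H_1,A$ | 1/3, 1/3 | 3, −3, 0, 0 | 1, 1, 1/3, 1 | 0 | (1, 7/3); (4/3, 2)$^*$ | –; – |
| 19 | $B_3^+,C_3^+,H_1,A$ | 3, 3 | 3, −3, 0, 0 | 5, 5, 3, 1 | 0 | (5, 9); (6, 8)$^*$ | –; – |
| 20 | $B_3^-,G,H_1,H_1$ | 1/3, 1/3 | 3, −3, 0, 0 | 1, 5/3, 1/3, 1/3 | 0 | (1, 7/3); (5/3, 5/3); (4/3, 2)$^*$ | 14; 13; – |
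| 21 | $B_3^+,C_1,C_1,C_1,E$ | 3, 1 | 3, −1, −1, −1, 0 | 3, 1, 1, 1, 2 | 0 | (3, 5); (5, 3)$^*$ | –; – |
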